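\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{A non-birational mirror of the quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Berglund--H\"ubsch--Krawitz mirrors of the quintic threefold are all birational, and they share one derived category. We show that this category also comes from a smooth proper Calabi--Yau orbifold, twisted by a Brauer class of order three, which is not birational to any smooth projective Calabi--Yau threefold.
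\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\setcounter{section}{-1}

\section{Introduction}

A Calabi--Yau manifold can have several mirrors, and one would like to know how different they can be. Shoemaker \cite{Sh} answered this for the Berglund--H\"ubsch--Krawitz (BHK) construction \cite{BH, Kr}: invertible polynomials with the same weights and the same group have birational mirrors. Kelly \cite{Ke} and Clarke \cite{Cl} extended the result, and Favero and Kelly \cite{FK} studied the derived equivalence of these mirrors.

For the quintic threefold, all the BHK mirrors are birational to the member $\psi=0$ of the Greene--Plesser family
\[
[Z_\psi]=\{Y_1^5+\cdots+Y_5^5=\psi\,Y_1\cdots Y_5\}\subset[\PP^4/(\ZZ/5\ZZ)^3].
\]
Homological mirror symmetry gives a notion of mirror that refers to no particular construction. A \emph{homological mirror} of the quintic is a Calabi--Yau orbifold whose derived category, possibly twisted by a Brauer class, is the Fukaya category of the quintic. By Sheridan's theorem \cite{She}, the Greene--Plesser family provides one. Is every homological mirror of the quintic birational to this one? We show that the answer is no.

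\begin{theorem}[$=$ Theorem~\ref{t:main}]
Suppose $\psi^5\neq5^5$. There is a smooth proper Calabi--Yau orbifold $[J_\psi]$ with a class $\alpha\in H^2([J_\psi],\GG_m)$ of order three such that
\[
D^b([J_\psi],\alpha)\cong D^b([Z_\psi]),
\]
and such that $J_\psi$ is not birational to any smooth projective threefold with nef canonical class. In particular $J_\psi$ is not birational to any BHK threefold, nor to any smooth member of the Greene--Plesser family.
\end{theorem}

The proof rests on a fibration of the mirror quintic by plane cubics which has no section. The orbifold $[J_\psi]$ is a compactified Jacobian of this fibration.

\begin{example}\label{ex:transpose}
The fibration comes from a transposition. To the five Fermat monomials $X_i^5$ add the three quintic monomials
\[
X_1^3X_4^2,\qquad X_2^3X_5^2,\qquad X_3^3X_4X_5,
\]
whose product is $(X_1\cdots X_5)^3$. Transposing the $8\times5$ exponent matrix gives a polynomial in eight variables,
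\[
z_1^5P^3+z_2^5Q^3+z_3^5R^3+z_4^5P^2R+z_5^5Q^2R .
\]
It is a cubic in $P,Q,R$, and it defines a birational model of $Z_0$ fibred over a toric surface with homogeneous coordinates $z_1,\ldots,z_5$.
\end{example}

\begin{example}
Some isolated fibres in Example~\ref{ex:transpose} are reducible, for instance
\begin{multline*}
R^3-2P^3-2Q^3-3P^2R-3Q^2R\\
=(P+Q+R)(R^2-PR-QR-2P^2+2PQ-2Q^2).
\end{multline*}
The line gives rise to a curve in $J_0$ on which every divisor has degree zero. Such curves are the reason that $J_0$ has no smooth projective minimal model.
\end{example}

Calabi--Yau threefolds that are derived equivalent but not birational have been known since the Pfaffian--Grassmannian pair \cite{BC}. Twisted examples appear in \cite{Ca, CDHPS, BL, KKSS}, and the closest of these is C\u{a}ld\u{a}raru's \cite{Ca}. Building on Dolgachev and Gross \cite{DG}, he showed that a sufficiently general genus one fibred threefold is derived equivalent to a twisted small resolution of its Jacobian; see also \cite{DP}. Section~\ref{s:mirror} adapts his method. That such Jacobians tend to have $\QQ$-factorial terminal singularities is also known \cite{DG, BM}, as is the use of plane sections of a reflexive polytope to find genus one fibrations \cite{AKMS}. What is new here is that the mirror quintic itself has a fibration without a section, together with an orbifold model on which the duality extends across every fibre.

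The theorem falls short of the strongest statement one could hope for. The space $J_\psi$ is not projective, and the twist is not trivial. We do not know whether the mirror quintic has a smooth projective untwisted Fourier--Mukai partner that is not birational to it.

\subsection{Organization of the paper}
Section~\ref{s:background} fixes conventions and states the results we quote. Section~\ref{s:toric} builds the cubic fibration in toric language and describes its fibres. Section~\ref{s:mirror} constructs $[J_\psi]$ and proves the theorem.

\section{The mirror quintic and its derived category}\label{s:background}

\begin{convention}
An \emph{orbifold} is a smooth separated irreducible Deligne--Mumford stack of finite type over $\CC$ with trivial generic stabilizer. As in \cite{Sh}, stacks carry brackets, and removing the brackets gives the coarse space. This may be an algebraic space. An orbifold is \emph{Calabi--Yau} if it is proper and has trivial canonical bundle, and \emph{projective} if its coarse space is projective. We write $D^b([X],\alpha)$ for the bounded derived category of $\alpha$-twisted coherent sheaves.
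\end{convention}

Fix $\psi\in\CC$ with $\psi^5\ne5^5$. Then the quintic $X_\psi=\{\sum Y_j^5=\psi\prod Y_j\}\subset\PP^4$ is smooth, and $[Z_\psi]$ is a projective Calabi--Yau orbifold. Let
\[
M=\Big\{m\in\ZZ^5 \;\Big|\; \sum m_j=0\Big\},\qquad T_M=M\otimes\CC^*,
\]
and let $\nu_1,\ldots,\nu_5$ be the characters of $T_M$ given by the five coordinates on $M$. The quotient of the torus of $\PP^4$ by $(\ZZ/5\ZZ)^3$ is $T_M$, with $\nu_j=Y_j^5/(Y_1\cdots Y_5)$. Hence $[Z_\psi]$ has the dense open subset
\[
Z^\circ=\{\nu_1+\cdots+\nu_5=\psi\}\subset T_M .
\]
Shoemaker's multiple mirrors are different toric compactifications of this hypersurface for $\psi=0$. We will use one more compactification.

\begin{lemma}\label{l:pic}
The variety $Z^\circ$ is smooth, and $\on{Pic}(Z^\circ)$ is killed by $125$.
\end{lemma}

\begin{proof}
The complement $X^\circ$ of the coordinate hyperplanes in $X_\psi$ is a finite \'etale cover of $Z^\circ$ of degree $125$. By the Lefschetz theorem, $\on{Pic}(X_\psi)$ is generated by the hyperplane class, so $\on{Pic}(X^\circ)=0$. Now take norms.
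\end{proof}

Besides the minimal model program for threefolds \cite{KM}, we use three known results.

\begin{theorem}[\cite{BKR, CT, Br}]\label{t:mckay}
If $[X]$ is a projective Calabi--Yau orbifold of dimension three, then $X$ has a projective crepant resolution $X'$ with $D^b(X')\cong D^b([X])$. Birational smooth projective threefolds with trivial canonical bundle are derived equivalent.
\end{theorem}

\begin{theorem}[\cite{HLS}]\label{t:diagonal}
Let $V\to U$ be a flat projective morphism of smooth varieties whose fibres are connected reduced curves with trivial dualizing sheaf. Then the ideal sheaf $I_\Delta$ of the diagonal in $V\times_UV$ is the kernel of an autoequivalence of $D^b(V)$.
\end{theorem}

\begin{theorem}[\cite{Ko}]\label{t:flops}
Two birational projective $\QQ$-factorial terminal threefolds with nef canonical class are connected by flops. If one of them is smooth, so is the other.
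\end{theorem}

\section{A cubic fibration on the mirror quintic}\label{s:toric}

\subsection{The toric model}

Dividing the eight monomials of Example~\ref{ex:transpose} by $X_1\cdots X_5$ gives the following points of $M$:
\begin{gather*}
\mu_i=5e_i-(1,1,1,1,1)\qquad(1\le i\le5),\\
\mu_P=(2,-1,-1,1,-1),\qquad \mu_Q=(-1,2,-1,-1,1),\\
\mu_R=(-1,-1,2,0,0).
\end{gather*}
They satisfy $\mu_P+\mu_Q+\mu_R=0$. The homomorphism
\[
\phi\colon M\to\ZZ^2,\qquad \phi(m)=(m_4+m_5,\;m_1-m_2-3m_4),
\]
is surjective, and its kernel has basis $\mu_P,\mu_R$. The images of $\mu_5,\mu_1,\mu_3,\mu_2,\mu_4$ are
\[
(3,3),\quad(-2,8),\quad(-2,3),\quad(-2,-2),\quad(3,-12).
\]
In this cyclic order they span a complete fan in the plane. The associated toric orbifold is $[S]=[B/\Gamma']$, where $\Gamma'$ is the kernel of the map $(\CC^*)^5\to(\CC^*)^2$ defined by these vectors, and $B\subset\CC^5$ is the set on which
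\begin{equation}\label{e:B}
(z_1,z_2),\ (z_1,z_4),\ (z_2,z_5),\ (z_3,z_4),\ (z_3,z_5)\ \neq\ (0,0).
\end{equation}
The surface $S$ is projective. We write $S^\circ\cong(\CC^*)^2$ for the open torus of $[S]$.

Let $\Gamma$ be the kernel of the map $(\CC^*)^8\to T_M$ defined by the eight points. It is an extension of $\Gamma'$ by the group $\CC^*$ which scales the last three coordinates $P,Q,R$. So the toric orbifold
\[
\big[\big(B\times(\CC^3-\{0\})\big)/\Gamma\big]
\]
is a $\PP^2$-bundle over $[S]$ with open torus $T_M$. The divisor $P=0$ defines a line bundle $\cO(1)$ of degree one on the fibres. Let $[C]$ be the hypersurface in this bundle defined by
\begin{equation}\label{e:F}
F=a_1P^3+a_2Q^3+a_3R^3+a_4P^2R+a_5Q^2R-b\,PQR,
\end{equation}
where $a_i=z_i^5$ and $b=\psi z_1\cdots z_5$.

Call the first five terms of \eqref{e:F} $x_1,\ldots,x_5$, and let $x_0$ be the product of all eight variables. Then
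\[
F=x_1+\cdots+x_5-\psi x_0,\qquad x_1\cdots x_5=x_0^5,\qquad \nu_j=x_j/x_0 .
\]
Thus $[C]$ contains $Z^\circ$ as a dense open subset. It is anticanonical, so its dualizing sheaf is trivial.

\begin{lemma}\label{l:sing}
The singular locus of $\{F=0\}\subset B\times\PP^2$ is $\{z_3=P=Q=0\}$. Near each of its points there are analytic fibre coordinates $u,v$ over $B$ in which the equation is $uv+z_3^5=0$.
\end{lemma}

\begin{proof}
At a singular point, $z_j\,\partial F/\partial z_j=5x_j-\psi x_0$ vanishes for every $j$. Multiplying gives $5^5x_0^5=\psi^5x_0^5$. So $x_0=0$, and hence every $x_j$ is zero.

If $PQ\ne0$, this forces $z_1=z_2=0$. If $PR\ne0$, it forces $z_1=z_4=0$. If $QR\neq0$, it forces $z_2=z_5=0$. All three are excluded by \eqref{e:B}, so we are at a coordinate point of $\PP^2$.

At $(1:0:0)$ we have $z_1=0$, and then $\partial F/\partial R=z_4^5\neq0$. The point $(0:1:0)$ is excluded in the same way. At $(0:0:1)$ we have $z_3=0$, hence $b=0$ and $a_4a_5\ne0$. In the chart $R=1$,
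\[
F=z_3^5+\big(a_4P^2-bPQ+a_5Q^2+a_1P^3+a_2Q^3\big).
\]
For all nearby $z$, the expression in parentheses has a nondegenerate critical point at $P=Q=0$ with critical value zero. The Morse lemma with parameters turns it into $uv$.
\end{proof}

So $[C]$ has a single curve of $A_4$ singularities. Blowing up the reduced singular locus twice resolves it crepantly. Let $[V]\to[C]$ be this resolution and $\pi\colon[V]\to[S]$ the induced map, which is representable and projective.

\begin{proposition}\label{p:model}
The stack $[V]$ is a projective Calabi--Yau orbifold, and $D^b([V])\cong D^b([Z_\psi])$.
\end{proposition}

\begin{proof}
The first claim follows from the construction. Both orbifolds contain $Z^\circ$ as a dense open subset, so the second follows from Theorem~\ref{t:mckay}.
\end{proof}

\subsection{The fibres}

Write $F_z$ for the cubic \eqref{e:F} at a point $z\in B$.

\begin{lemma}\label{l:nolines}
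Every $F_z$ defines either an integral cubic or the union of a line and a smooth conic.
\end{lemma}

\begin{proof}
If $z_1=0$, then $a_2a_4\ne0$ and $F_z=a_4P^2R+a_2Q^3+a_5Q^2R+a_3R^3$. This is a Weierstrass cubic, so it is integral. The case $z_2=0$ is symmetric.

Now let $z_1z_2\neq0$ and suppose that $F_z$ is a product of three linear forms. Rescale $P$ and $Q$ so that $a_1=a_2=1$. This does not change which coefficients vanish. If $\zeta$ is a primitive cube root of unity, the factors can be written as
\[
P+\zeta^kQ+(c_0+\zeta^kc_1+\zeta^{2k}c_2)R,\qquad k=0,1,2,
\]
and their product is
\[
(P+c_0R)^3+(Q+c_1R)^3+c_2^3R^3-3c_2R(P+c_0R)(Q+c_1R).
\]
The monomials $PR^2$ and $QR^2$ do not occur in $F_z$, so $c_0^2=c_1c_2$ and $c_1^2=c_0c_2$. The other coefficients are
\[
a_4=3c_0,\quad a_5=3c_1,\quad b=3c_2,\quad a_3=c_0^3+c_1^3+c_2^3-3c_0c_1c_2 .
\]

Recall that $b$ vanishes whenever some $a_i$ does. If $c_0=0$, then $c_1=0$ and $b=0$. Hence $c_2=0$ and $a_3=a_4=0$, contrary to \eqref{e:B}. If $c_0\ne0$, then $c_1c_2\neq0$ and $c_2^2=c_0c_1$. Each $c_k^3$ then equals $c_0c_1c_2$, so $a_3=0$. This forces $b=0$, contrary to $c_2\ne0$.
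\end{proof}

\begin{proposition}\label{p:fibres}
The map $\pi$ is flat, and its geometric fibres are connected reduced curves with trivial dualizing sheaf. There is an open substack $[V^\natural]\subset[V]$, smooth over $[S]$, which meets exactly one irreducible component of each geometric fibre.
\end{proposition}

\begin{proof}
Where $z_3\neq0$, the fibre is the cubic $F_z=0$. Where $z_3=0$, Lemma~\ref{l:sing} shows that the node of that cubic at $(0:0:1)$ is replaced by a reduced chain of four rational curves. So by Lemma~\ref{l:nolines} the fibres are connected reduced curves. Since $[V]$ and $[S]$ are smooth, $\pi$ is flat. Since $[V]$ is Calabi--Yau, the fibres have trivial dualizing sheaf.

The union of all lines contained in fibres of $[C]\to[S]$ is closed, because the relative space of lines is proper over $[S]$. Remove from $[V]$ the preimage of this union, the exceptional divisors, and the points where $\pi$ is not smooth. Call the result $[V^\natural]$. In each fibre, what remains is a nonempty open subset of the integral cubic or of the conic.
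\end{proof}

\begin{lemma}\label{l:reducible}
The set of points of $S^\circ$ with reducible fibre is finite and nonempty.
\end{lemma}

\begin{proof}
Over $S^\circ$ all the $a_i$ are nonzero, so the cubic misses the three coordinate points. After rescaling $P,Q,R$, we may therefore assume that a line contained in it is $P+Q+R=0$, and that $a_3=1$. Substituting $R=-P-Q$ in \eqref{e:F}, we find that this line lies on the cubic exactly when
\begin{equation}\label{e:c}
a_1=a_2=1+c,\qquad a_3=1,\qquad a_4=a_5=c,\qquad b=3+c
\end{equation}
for some $c$. The relation $b^5=\psi^5a_1\cdots a_5$ is unaffected by rescaling, and it becomes
\[
(3+c)^5=\psi^5c^2(1+c)^2 .
\]
This equation has degree five, and neither $0$ nor $-1$ is a root.

The map sending a point of $S^\circ$ to $(a_1,\ldots,a_5)$ modulo rescaling is an isogeny of two-dimensional tori. So there are finitely many reducible fibres. Conversely, given a root $c$, we can choose fifth roots $z_i$ of the numbers $a_i$ in \eqref{e:c} with $\psi z_1\cdots z_5=3+c$. The fibre at $z$ is then reducible.
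\end{proof}

Let $K$ be the function field of $S$. The generic fibre $C_K$ of $\pi$ is a smooth plane cubic over $K$. Let $J_K$ be its Jacobian.

\begin{proposition}\label{p:generic}
Every divisor on $C_K$ has degree divisible by three, and $J_K(K)$ is a torsion group.
\end{proposition}

\begin{proof}
We first check that each coordinate line meets $C_K$ in a single closed point of degree three. It is enough to do so over the larger field $\CC(z_1,\ldots,z_5)$. On $R=0$ the equation is $z_1^5P^3+z_2^5Q^3$, which is irreducible because $(z_2/z_1)^5$ is not a cube. On $P=0$ it is
\[
z_3^5R^3+Q^2(z_2^5Q+z_5^5R).
\]
As a polynomial in $z_3$ this is primitive and Eisenstein at $z_2^5Q+z_5^5R$, so it is irreducible. The line $Q=0$ is symmetric.

Each of these three closed points has the hyperplane class $h$, and their complement is the generic fibre of $Z^\circ\to S^\circ$. Thus $\on{Pic}(C_K)/\ZZ h$ is a quotient of $\on{Pic}(Z^\circ)$. By Lemma~\ref{l:pic}, every divisor $\delta$ on $C_K$ satisfies $125\,\delta\sim kh$ for some integer $k$.

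Taking degrees shows that $3$ divides $\deg\delta$, and that $\delta$ is torsion if its degree is zero. The obstruction to representing a point of $J_K(K)$ by a divisor on $C_K$ lies in the torsion group $\on{Br}(K)$. Hence $J_K(K)$ is torsion.
\end{proof}

\section{The second mirror}\label{s:mirror}

\subsection{The compactified Jacobian}

We construct $[J_\psi]$ as a moduli space of sheaves on the fibres of $\pi$. Write $I_p$ for the ideal sheaf of a point $p$, smooth or singular, on a fibre.

\begin{lemma}\label{l:translate}
Let $E$ be a geometric fibre of $\pi$, let $p\in E$, and let $N$ be a line bundle of degree zero on every component of $E$. Then $H^0(I_p\otimes N)=0$, the space $\on{Hom}(I_p\otimes N,\cO_E)$ is one-dimensional, and $I_p\otimes N\cong I_{p'}$ for some $p'\in E$.
\end{lemma}

\begin{proof}
Since $E$ is connected and reduced, a section of $N$ that vanishes at one point vanishes everywhere. So $H^0(I_p\otimes N)=0$. As $\chi(I_p\otimes N)=-1$ and $\omega_E\cong\cO_E$, Serre duality gives a nonzero map $f\colon I_p\otimes N\to\cO_E$, unique up to scale.

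Let $D$ be the union of the components on which $f$ is generically nonzero, and let $D'$ be the union of the others. Suppose that $D'$ is not empty. The ideal of $D'$ in $E$ is isomorphic to $\omega_D$, and it embeds in $\cO_D$ with positive colength. Since $\chi(\omega_D)=-\chi(\cO_D)$, it follows that $\chi(\cO_D)\geq1$.

The image of $f$ has finite colength in this ideal, so $\chi(\on{im}f)\le-1$. On the other hand, $\on{im}f$ is the torsion-free restriction of $I_p\otimes N$ to $D$, which has colength at most one in $N|_D$. So $\chi(\on{im}f)\ge\chi(\cO_D)-1\geq0$, a contradiction.

Therefore $f$ is injective, and its cokernel has length one.
\end{proof}

\begin{definition}
Let $\mathfrak M$ be the stack over $[S]$ whose objects over $T\to[S]$ are the $T$-flat finitely presented sheaves on $V_T=[V]\times_{[S]}T$ all of whose geometric fibres have the form $I_p\otimes\cO(q)$. Here $p$ is any point of the fibre and $q$ is a point of the fibre lying in $[V^\natural]$.
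\end{definition}

\begin{proposition}\label{p:J}
The stack $\mathfrak M$ is a $\GG_m$-gerbe over a Calabi--Yau orbifold $[J_\psi]$. The map $[J_\psi]\to[S]$ has generic fibre $J_K$, and \'etale locally on $[S]$ it is isomorphic to $\pi$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:fibres}, $[S]$ is covered by \'etale charts $U$ over which $[V^\natural]$ has a section $\sigma$. The line bundle $\cO(q-\sigma)$ has degree zero on every component of a fibre. So by Lemma~\ref{l:translate}, a flat sheaf $\cF$ over a $U$-scheme $T$ belongs to $\mathfrak M$ exactly when each geometric fibre of $\cF'=\cF(-\sigma)$ is isomorphic to the ideal of a point.

For such a sheaf, Lemma~\ref{l:translate} shows that $R^1\pi_*\cF'$ is a line bundle whose formation commutes with base change. The relative dualizing sheaf $\omega_\pi$ is pulled back from $T$, so relative duality gives a canonical map
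\[
\cF'\longrightarrow\omega_\pi\otimes\pi^*R^1\pi_*\cF'=\pi^*L
\]
for a line bundle $L$ on $T$. On each fibre this map is nonzero, so it is a nonzero multiple of the inclusion $I_p\subset\cO$. It is therefore injective, with a cokernel that is flat of length one over $T$. Thus $\cF'$ is canonically the tensor product of $\pi^*L$ and the ideal of a section of $V_T\to T$. Conversely, every section and every $L$ give such a sheaf. Hence
\begin{equation}\label{e:local}
\mathfrak M|_U\cong V_U\times B\GG_m,
\end{equation}
and the universal sheaf on $V_U\times_UV_U$ is $I_\Delta\otimes\on{pr}_1^*\cO(\sigma)$.

Let $[J_\psi]$ be the rigidification of $\mathfrak M$ along the scalar automorphisms. By \eqref{e:local} it is \'etale locally isomorphic to $[V]$ over $[S]$, so it is a proper orbifold. Over a smooth fibre it parametrizes all line bundles of degree zero, so its generic fibre is $J_K$.

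Finally, two choices of $\sigma$ give identifications that differ by an automorphism of $V_U$ acting by translations on the smooth fibres. Such an automorphism acts trivially on $\pi_*\omega_\pi$, so it preserves the nowhere vanishing $3$-form of $[V]$. The local copies of this form glue to a nowhere vanishing $3$-form on $[J_\psi]$.
\end{proof}

The universal sheaf $\cP$ is a twisted sheaf on $[V]\times_{[S]}[J_\psi]$. Let $\alpha\in H^2([J_\psi],\GG_m)$ be the class of the gerbe, with its sign chosen so that $\cP$ is $\alpha^{-1}$-twisted.

\begin{proposition}\label{p:equiv}
The kernel $\cP$ defines an equivalence
\[
\Phi\colon D^b([J_\psi],\alpha)\to D^b([V]).
\]
Every object of $D^b([J_\psi],\alpha)$ has rank divisible by three, and $\alpha$ has order three.
\end{proposition}

\begin{proof}
By its local description, $\cP$ is flat over both factors, and both projections are proper and representable. By Grothendieck duality, $\Phi$ has a right adjoint given by the dual kernel. The two functors, the unit and the counit all commute with \'etale base change on $[S]$.

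Over a chart $U$ as in \eqref{e:local}, the functor $\Phi$ is the transform with kernel $I_\Delta$ followed by tensor product with $\cO(\sigma)$. This is an equivalence by Theorem~\ref{t:diagonal}. So the unit and counit are isomorphisms locally, and hence globally.

Let $j\in[J_\psi]$ be a general point. It corresponds to a line bundle $\cP_j$ of degree zero on a smooth fibre $E$. For any object $\cF$ of $D^b([V])$,
\[
\on{rk}\Phi^{-1}\cF=\chi(\Phi^{-1}\cF,\cO_j)=\chi(\cF,\cP_j)=-\deg(\det\cF|_E).
\]
By Proposition~\ref{p:generic} this is divisible by three. In particular there is no $\alpha$-twisted line bundle, so $\alpha\ne1$. For $\cF=\cO(-1)$ the rank is three, and the determinant of the perfect complex $\Phi^{-1}\cF$ is an $\alpha^3$-twisted line bundle. So $\alpha^3=1$.
\end{proof}

\subsection{The birational type}

\begin{theorem}\label{t:main}
Suppose $\psi^5\neq5^5$. The Calabi--Yau orbifold $[J_\psi]$ and the class $\alpha$ of order three satisfy $D^b([J_\psi],\alpha)\cong D^b([Z_\psi])$. The space $J_\psi$ is not birational to any smooth projective threefold with nef canonical class. In particular it is not birational to any projective Calabi--Yau orbifold.
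\end{theorem}

\begin{proof}
The equivalence follows from Propositions~\ref{p:model} and~\ref{p:equiv}. For the rest, Theorems~\ref{t:mckay} and~\ref{t:flops} reduce us to finding one \emph{singular} projective $\QQ$-factorial terminal threefold with nef canonical class that is birational to $J_\psi$.

Let $J^\circ$ be the part of $[J_\psi]$ over $S^\circ$, a smooth algebraic space. The trivial line bundle gives a section $\sigma_0$ of $J^\circ\to S^\circ$, which corresponds to $\sigma$ under \eqref{e:local}. Let $W\to S^\circ$ be the Weierstrass model defined by $3\sigma_0$. It is a quasi-projective flat family of integral plane cubics.

The map $J^\circ\to W$ is an isomorphism over the points of $S^\circ$ with integral fibre. By Lemma~\ref{l:reducible} there are finitely many other points, and at least one. Over each of them it contracts the component that misses $\sigma_0$. So $W$ is a hypersurface that is smooth in codimension one, hence normal, and $J^\circ\to W$ is a small resolution which is not an isomorphism. It follows that $W$ is Gorenstein and terminal, with a finite nonempty singular set.

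We claim that $W$ is $\QQ$-factorial. Let $D$ be a Weil divisor on $W$. Since $J_K(K)$ is torsion by Proposition~\ref{p:generic}, there are integers $m>0$ and $k$ such that $mD-k\sigma_0$ is principal on the generic fibre. Then $mD-k\sigma_0$ is linearly equivalent to a divisor none of whose components dominates $S^\circ$. All fibres of $W$ are integral curves, so each such component is the pullback of a curve in the smooth surface $S^\circ$ and is Cartier. The section $\sigma_0$ lies in the smooth locus of $W$, so it is also Cartier. Therefore $mD$ is Cartier.

Choose a projective compactification $\overline W$ of $W$ that is smooth at all points outside $W$. It is $\QQ$-factorial and terminal. Let $\eta$ be the $3$-form of $[J_\psi]$. Since $J_\psi$ is proper and has only quotient singularities, $\eta$ has no pole along any divisor on any birational model. It also has no zero on $W$. Thus $K_{\overline W}=\on{div}(\eta)$ is an effective divisor whose support is disjoint from $W$.

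Run the minimal model program on $\overline W$. At each step, the contracted curves have negative canonical degree, so they lie in the support of $\on{div}(\eta)$. Every step is therefore an isomorphism on $W$. Because the canonical class is effective, the program ends with a projective $\QQ$-factorial terminal threefold with nef canonical class. This threefold contains $W$ as an open subset, so it is singular.
\end{proof}

\begin{corollary}
Over the Novikov field $\Lambda$, the split-closed derived Fukaya category of the quintic threefold is equivalent to the twisted derived category of a Calabi--Yau orbifold that is not birational to the Greene--Plesser mirror.
\end{corollary}

\begin{proof}
By \cite{She}, this category is equivalent to $D^b([Z_\psi])$ for some $\psi\in\Lambda$ transcendental over $\CC$. The field $\Lambda$ is algebraically closed of characteristic zero and has the cardinality of the continuum, so it is abstractly isomorphic to $\CC$. Theorem~\ref{t:main} therefore applies.
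\end{proof}

\begin{remark}
The two mirrors also have the same periods. The map $p\mapsto\cO(3p-h)$ on smooth fibres is a rational map $V\dashrightarrow J_\psi$ of degree nine, and it pulls $\eta$ back to $\pm3$ times the $3$-form of $[V]$. Hence the periods of the two forms span the same $\QQ$-vector space.
\end{remark}

\end{document}
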